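\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HBC}{H^{1,1}_{\mathrm{BC}}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rmax}{max}

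\title[Minimal models of effective K\"ahler $4$-folds]{A short proof of the existence of log minimal models for effective K\"ahler $4$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Hacon and P\u{a}un proved that a $\Q$-factorial compact K\"ahler dlt pair $(X,B)$ of dimension $4$ with $K_X+B\sim_\Q M\geq 0$ has a log minimal model. We give a short deduction of this theorem from the $3$-fold theory and the theory of projective morphisms. The deduction uses neither the ACC for log canonical thresholds, nor a numerical criterion for K\"ahler classes, nor a K\"ahler cone theorem. It applies to every log canonical K\"ahler $4$-fold pair with a rational weak Zariski decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program (MMP) for compact K\"ahler $3$-folds was developed in \cite{HP16}, \cite{CHP16}, \cite{DO24}, \cite{DH20} and \cite{DH23}. In dimension $4$, Das, Hacon and P\u{a}un obtained the following result.

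\begin{theorem}[{\cite[Theorem 1.1]{DHP24}}]\label{thm:main}
Every $\Q$-factorial compact K\"ahler dlt pair $(X,B)$ of dimension $4$ with $K_X+B\sim_\Q M\geq 0$ has a log minimal model.
\end{theorem}

The purpose of this article is to give a simpler proof. The argument yields the following more general statement, from which Theorem \ref{thm:main} follows by taking $D=\pi^*M$.

\begin{theorem}\label{thm:wzd}
Let $(X,B)$ be a compact K\"ahler lc pair of dimension $4$. Suppose that there are a projective resolution $\pi:W\to X$ and a $\Q$-divisor $D\geq0$ on $W$ such that $\pi^*(K_X+B)-D$ is nef. Then $(X,B)$ has a log minimal model.
\end{theorem}

Here is the idea. Among all ways of writing $K_W+B_W$, on a log resolution $W$, as a nef class plus an effective divisor $M$, choose one for which $M$ has the fewest components outside $\rd{B_W}$. Raise the boundary coefficients of \emph{all} these components to $1$. For the new pair there is an MMP which takes place inside the reduced boundary, so both its contractions and its termination come from dimension $3$. Its output is already a log minimal model of $(X,B)$: otherwise, averaging the old decomposition with the one given by the output would remove a component of $M$.

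The results we quote are stated in Subsections \ref{ss:proj} and \ref{ss:three}. They are the $3$-fold MMP and base point free theorem, the extension of a contraction from a divisor, and basic theorems on projective morphisms, including the existence of flips, which we take from \cite{Fuj22}. The proof in \cite{DHP24} needs all of these too. We simplify the rest of that proof in three places.

\begin{enumerate}
\item In \cite[\S2.4]{DHP24}, K\"ahler and nef classes are detected by extending the Demailly--P\u{a}un criterion to singular spaces. We only meet classes of the form ``effective divisor plus K\"ahler class'', and for these an elementary gluing of potentials suffices (Lemma \ref{lem:glue}).
\item In \cite[\S6]{DHP24}, termination is deduced as in \cite{Bir07} from the ACC for log canonical thresholds, which rests on \cite{HMX14} and on dlt modifications of $4$-folds. We only need special termination, and we prove it (Theorem \ref{thm:special}).
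\item In \cite[\S7]{DHP24}, two different programs are built from the cone theorem of \cite[\S5]{DHP24}. They are followed, as in \cite{Bir10}, by an induction over pairs, a limit of minimal models and an extraction of divisors. We use one program (Theorem \ref{thm:mmp}) and one convex combination.
\end{enumerate}

Several ideas are borrowed. Contracting a ray first on a boundary component, and isolating it with a very general K\"ahler class, are taken from \cite{DHP24}. Running an MMP along a weak Zariski decomposition, minimizing the number of components, and averaging two decompositions are due to Birkar, in the projective case; see \cite{Bir12} and \cite[\S8]{Bir16}. Birkar raises the boundary only until one new coefficient reaches $1$, and argues by induction over pairs. Our observation is that all the coefficients can be raised at once, and that a single average then gives even the strict discrepancy inequalities. The gluing technique goes back to \cite{Ric68}, \cite{Dem90} and \cite{Pau98}, and Lemma \ref{lem:glue} is a variant of \cite[Proposition 3.3]{DP04}. The proof of special termination is Shokurov's; see \cite{Fuj07}.

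\begin{remark}
Much stronger theorems have appeared recently. Hacon and Xie \cite{HX26} construct contractions in every dimension. Together with a termination theorem for $4$-fold flips, such as that of \cite[\S6]{DHP24} or \cite{OAI26a}, this gives another route to Theorem \ref{thm:main}. Minimal models of pseudo-effective klt K\"ahler pairs are constructed in \cite{OAI26b} in dimension $4$ and in \cite{HW26} in all dimensions; see also \cite{HL26}. These works require considerably more machinery, and we use none of them. We do not revisit the other results of \cite{DHP24}, on semi-stable families and finite generation. Nor do we simplify the proofs of the quoted $3$-fold theorems, whose current versions cite some of the preliminary material in \cite{DHP24}.
\end{remark}

Part 1 fixes notation, lists the quoted results and proves the gluing lemma. In Part 2 we construct contractions (Section \ref{sec:contr}), prove special termination (Section \ref{sec:term}) and prove Theorem \ref{thm:wzd} (Section \ref{sec:mmp}).

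\part{Preliminaries}

\section{Preliminaries}

A \emph{variety} is a reduced irreducible complex space, and curves are compact and irreducible. Boundaries are effective $\Q$-divisors. We follow \cite{KM98} for singularities of pairs and for discrepancies $a(E,X,B)$. The canonical sheaf is written additively as $K_X$. A \emph{$\Q$-line bundle} is an element of $\Pic(X)\otimes\Q$, and we use the same symbol for its Chern class. A normal compact variety is \emph{$\Q$-factorial} if $K_X$ and all prime divisors are $\Q$-Cartier. Two curves are \emph{proportional} if they define proportional linear forms on $\Pic(X)\otimes\Q$.

A \emph{contraction} is a proper surjective morphism of normal varieties with connected fibers. By the rigidity lemma, a projective contraction is determined by the curves it contracts. Relative ampleness can be checked on fibers \cite[Proposition 1.4]{Nak87}, so for a projective morphism it depends only on the degrees on contracted curves.

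For a normal compact variety $X$, let $\HBC(X)=H^1(X,\HH_X)$, where $\HH_X$ is the sheaf of real parts of holomorphic functions. Its elements are represented by smooth real $(1,1)$-forms with local potentials. Such a form is \emph{K\"ahler} if its potentials extend, in local embeddings, to smooth strictly plurisubharmonic functions. If $X$ is K\"ahler with rational singularities, then $\HBC(X)\subset H^2(X,\R)$, and the K\"ahler classes form an open convex cone whose closure is the nef cone \cite[\S3]{HP16}. Thus a nef class plus a K\"ahler class is K\"ahler. Pullbacks of nef classes are nef, and a variety projective over a compact K\"ahler variety is K\"ahler.

\begin{definition}\label{def:lmm}
Let $(X,B)$ be a compact lc pair and $X\bir Y$ a bimeromorphic map to a normal compact variety. We write $B_Y$ for the strict transform of $B$ plus the sum of all prime divisors of $Y$ that are exceptional over $X$. We call $(Y,B_Y)$ a \emph{log minimal model} of $(X,B)$ if it is a $\Q$-factorial compact K\"ahler dlt pair, $K_Y+B_Y$ is nef, and $a(P,X,B)<a(P,Y,B_Y)$ for each prime divisor $P$ of $X$ that is exceptional over $Y$.
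\end{definition}

\subsection{Projective morphisms}\label{ss:proj}

\begin{theorem}\label{thm:relative}
Let $(X,\Delta)$ be a compact klt pair and $f:X\to Z$ a projective bimeromorphic contraction.
\begin{enumerate}
\item If $D$ is a $\Q$-Cartier integral divisor and $D-(K_X+\Delta)$ is $f$-ample, then $R^if_*\OO_X(D)=0$ for $i>0$.
\end{enumerate}
Suppose in addition that $-(K_X+\Delta)$ is $f$-ample.
\begin{enumerate}
\setcounter{enumi}{1}
\item $Z$ has rational singularities. A $\Q$-line bundle of degree zero on all contracted curves is the pullback of a $\Q$-line bundle on $Z$.
\item If $X$ is K\"ahler, then $f^*:\HBC(Z)\to\HBC(X)$ is injective, and its image consists of the classes of degree zero on all contracted curves.
\item If $f$ is not an isomorphism, then it contracts a curve $\Gamma$ such that $-(K_X+\Delta)\cdot\Gamma\leq 2\dim X$.
\item If $f$ is small, then its flip exists.
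\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 2.21]{DH20}. Part (2) follows from (1) and the base point free theorem \cite[Theorem 4.8]{Nak87}. Part (3) is \cite[Lemma 3.3]{HP16}. Part (4) is Kawamata's bound, see \cite[\S9]{Fuj22}, and (5) is \cite[Theorem 1.14]{Fuj22}. The next result is a form of Fujiki's blowing down theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DH23}}]\label{thm:extend}
Let $(X,\Delta)$ be a $\Q$-factorial compact K\"ahler plt pair with $S=\rd\Delta$ irreducible. Let $g:S\to Z_S$ be a contraction such that $-(K_X+\Delta)|_S$ and $-S|_S$ are $g$-ample. Then $g$ extends to a projective bimeromorphic contraction $f:X\to Z$ which maps $X\setminus S$ isomorphically onto $Z\setminus f(S)$.
\end{theorem}

\begin{definition}\label{def:step}
An \emph{extremal contraction} of a $\Q$-factorial compact K\"ahler dlt pair $(X,\Delta)$ is a projective bimeromorphic contraction $f:X\to Z$, not an isomorphism, such that $Z$ is K\"ahler, $-(K_X+\Delta)$ is $f$-ample, and all contracted curves are proportional. Let $f^+:X^+\to Z$ be the flip if $f$ is small, and the identity of $Z$ otherwise. We call $X\bir X^+$ a \emph{step}, and write $D^+$ for the pushforward of a divisor $D$.
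\end{definition}

Theorem \ref{thm:relative} applies to such an $f$ and the klt pair $(X,(1-\ve)\Delta)$ for $0<\ve\ll1$. On contracted curves, $K_X+\Delta$ is a fixed multiple of $K_X+(1-\ve)\Delta$, and the factor tends to $1$ as $\ve\to 0$. So the step exists, and we get the first of the following properties. The other two are the usual consequences of Theorem \ref{thm:relative}(2) and the negativity lemma; see \cite[3.36--3.39, 3.44]{KM98}.
\begin{enumerate}
\item[(S1)] Some contracted curve $\Gamma$ satisfies $-(K_X+\Delta)\cdot\Gamma\leq 2\dim X+1$.
\item[(S2)] $(X^+,\Delta^+)$ is a $\Q$-factorial compact K\"ahler dlt pair.
\item[(S3)] On a common resolution, the pullback of $K_X+\Delta$ minus that of $K_{X^+}+\Delta^+$ is the divisor $\sum_E\big(a(E,X^+,\Delta^+)-a(E,X,\Delta)\big)E$. It is effective, and its support is the full preimage of $f(\Ex f)$.
\end{enumerate}

\subsection{Adjunction and the MMP in dimension 3}\label{ss:three}

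We use dlt adjunction in the following form; see \cite[Chapter 4]{Kol13} and \cite{Fuj07}. A compact dlt pair $(X,\Delta)$ has finitely many lc centers. Each lc center $V$ is normal, and $(K_X+\Delta)|_V=K_V+\Theta$ with $(V,\Theta)$ dlt. The components of $\rd\Theta$ are lc centers of $(X,\Delta)$, and the coefficients of $\Theta$ lie in a DCC set that depends only on the coefficients of $\Delta$.

\begin{theorem}\label{thm:three}
Let $(V,\Theta)$ be a compact K\"ahler dlt pair with $\dim V\leq3$.
\begin{enumerate}
\item There is a small projective crepant morphism $(V',\Theta')\to(V,\Theta)$ from a $\Q$-factorial dlt pair.
\end{enumerate}
Suppose in addition that $V$ is $\Q$-factorial.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $V\to U$ is a projective bimeromorphic contraction onto a K\"ahler variety, then finitely many steps over $U$ lead to a pair which is projective over $U$ and whose log canonical class is nef over $U$.
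\item Every sequence of steps starting from $(V,\Theta)$ is finite.
\item Suppose that $\dim V=3$, that $(V,\Theta)$ is klt, and that $\alpha$ is a nef class with $\alpha-(K_V+\Theta)$ nef and big. Then $\alpha$ is the pullback of a K\"ahler class under a contraction.
\end{enumerate}
\end{theorem}

Parts (1) and (2) come from the relative MMP \cite[Proposition 2.26]{DH20}. Part (3) is \cite[Theorem 3.3]{DO24}, together with the fact that divisorial contractions lower the Picard number. Part (4) is \cite[Theorem 1.7]{DH20}. In dimension at most $2$, parts (1)--(3) are classical.

\subsection{K\"ahler classes}

\begin{lemma}\label{lem:glue}
Let $Z$ be a normal compact variety, $\theta$ a smooth real $(1,1)$-form with local potentials, and $A=A_1\cup\dots\cup A_k$ a union of normal subvarieties. Assume that
\begin{enumerate}
\item the class of $\theta|_{A_i}$ is K\"ahler for every $i$, and
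\item there is a smooth function $\psi$ on $Z\setminus A$, tending to $-\infty$ along $A$, such that $\theta+dd^c\psi$ is a K\"ahler form on $Z\setminus A$.
\end{enumerate}
Then the class of $\theta$ is K\"ahler.
\end{lemma}

\begin{proof}
Call a smooth function $u$ on an open subset of $Z$ \emph{admissible} if $\theta+dd^cu$ is a K\"ahler form there. Let $\rmax_\eta$ be the regularized maximum \cite[Lemma I.5.18]{Dem}. It preserves admissibility, differs from the maximum by at most $\eta$, and ignores any argument which is at least $2\eta$ below the largest one.

\begin{claim}\label{clm:fill}
Let $A',K\subset Z$ be analytic subsets and $\Omega$ a neighborhood of $K$. Let $\varphi$ be admissible near $A'$, and let $u$ be admissible on $\Omega\setminus A'$ and tend to $-\infty$ along $A'\cap\Omega$. Then there is an admissible function near $A'\cup K$.
\end{claim}

To see this, choose an open set $U\supset A'$ such that $\varphi$ is defined near $\overline U$, and replace $\Omega$ by a relatively compact neighborhood of $K$ in $\Omega$. Fix $c$ so large that $u>\varphi-c+2$ on the compact set $\partial U\cap\overline\Omega$. Then the function $\rmax_1(u,\varphi-c)$ on $U\cap\Omega$ extends by $u$ to all of $\Omega$. Because of the poles of $u$, it equals $\varphi-c$ on $U'\cap\Omega$ for some open set $U'$ with $A'\subset U'\subset U$. So it extends by $\varphi-c$ to an admissible function on $U'\cup\Omega$, proving the claim.

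We now construct an admissible function near $A_1\cup\dots\cup A_i$ by induction on $i$. Put $A'=A_1\cup\dots\cup A_{i-1}$. By (1), there are finitely many open sets $U_j'\Subset U_j$ of $Z$, with the $U'_j$ covering $A_i$, and admissible functions $u_j$ near $\overline{U_j}$ which are all local extensions of one function on $A_i$. We may assume that the ideal of $A'$ is generated near $\overline{U_j}$ by a tuple $h_j$ of holomorphic functions. Then $\log|h_j|-\log|h_l|$ is bounded on $(U_j\cap U_l)\setminus A'$.

Choose smooth functions $\chi_j$ with compact support in $U_j$ and equal to $1$ on $U_j'$, and choose $\ve>0$ such that every $u_j+4\ve\chi_j$ is admissible. Put $v_j=u_j+\delta\log|h_j|^2$. If $\delta>0$ and the neighborhood $\Omega\subset\bigcup U_j'$ of $A_i$ are small enough, then $|v_j-v_l|<2\ve$ on $(\Omega\cap U_j\cap U_l)\setminus A'$. Define
\[
u(z)=\rmax_\ve\{v_j(z)+4\ve\chi_j(z)\;:\;z\in U_j\},\qquad z\in\Omega\setminus A'.
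\]
At each point some $\chi_l$ equals $1$, so the $j$-th argument is ignored wherever $\chi_j=0$. Hence $u$ is admissible. It tends to $-\infty$ along $A'\cap\Omega$, so Claim \ref{clm:fill} with $K=A_i$ completes the induction.

Finally, apply Claim \ref{clm:fill} with $A'=A$, $K=\Omega=Z$ and $u=\psi$.
\end{proof}

\part{MMP in dimension 4}

\section{Contraction theorems}\label{sec:contr}

We first remove the $\Q$-factoriality assumption from Theorem \ref{thm:three}(4), in the same way as \cite[\S5]{DHP24}.

\begin{lemma}\label{lem:bpf3}
Let $(T,\Theta)$ be a compact K\"ahler klt pair of dimension $3$, and $\alpha$ a nef class such that $\alpha-(K_T+\Theta)$ is K\"ahler. Then there are a contraction $g:T\to Z_T$ and a K\"ahler class $\omega_T$ on $Z_T$ such that $\alpha=g^*\omega_T$. Moreover, $-(K_T+\Theta)$ is $g$-ample and $g^*$ is injective on $\HBC(Z_T)$.
\end{lemma}

\begin{proof}
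Take $\nu:T'\to T$ as in Theorem \ref{thm:three}(1). The pullback by $\nu$ of a K\"ahler class is nef and big, so Theorem \ref{thm:three}(4) gives $g':T'\to Z_T$ with $\nu^*\alpha=g'^*\omega_T$. Every curve contracted by $\nu$ is contracted by $g'$. Hence $g'=g\circ\nu$ for some $g$, and $\alpha=g^*\omega_T$. The class $-(K_T+\Theta)+g^*\omega_T$ is K\"ahler, so $-(K_T+\Theta)$ is ample on the fibers of $g$.

A section of $\HH_T$ near a fiber of $g$ is constant on that fiber. It is therefore the real part of a unique holomorphic function near the fiber which is real on the fiber. Thus $g_*\HH_T=\HH_{Z_T}$, and $g^*$ is injective by the Leray spectral sequence.
\end{proof}

\begin{theorem}\label{thm:contraction}
Let $(X,\Delta)$ be a $\Q$-factorial compact K\"ahler dlt pair of dimension $4$, $G\geq0$ an $\R$-divisor supported on $\rd\Delta$, and $\alpha$ a class which is nef but not K\"ahler. Assume that $\alpha-(K_X+\Delta)$ and $\alpha-G$ are K\"ahler, and that all $\alpha$-trivial curves are proportional. Then there is an extremal contraction $f:X\to Z$ of $(X,\Delta)$ such that $\alpha=f^*\alpha_Z$ for a K\"ahler class $\alpha_Z$.
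\end{theorem}

\begin{proof}
For each component $T$ of $G$, put $\Delta_T=T+(1-\ve)(\Delta-T)$, where $\ve>0$ is rational and so small that $\alpha-(K_X+\Delta_T)$ is K\"ahler. The pair $(X,\Delta_T)$ is plt. By adjunction and Lemma \ref{lem:bpf3} we get a contraction $g_T:T\to Z_T$ such that $\alpha|_T=g_T^*\omega_T$ with $\omega_T$ K\"ahler, and $-(K_X+\Delta_T)|_T$ is $g_T$-ample. Since $\alpha-G$ is K\"ahler, the Poincar\'e--Lelong formula gives the following.
\begin{itemize}
\item[$(*)$] For each smooth representative $\theta$ of $\alpha$ there is a smooth function $\psi$ on $X\setminus\Supp G$, tending to $-\infty$ along $\Supp G$, such that $\theta+dd^c\psi$ is a K\"ahler form on $X\setminus \Supp G$.
\end{itemize}

\emph{Construction of $f$.} If every $g_T$ were an isomorphism, then $\alpha$ would be K\"ahler by $(*)$ and Lemma \ref{lem:glue}. So there is an $\alpha$-trivial curve $\Gamma$. As $\alpha-G$ is K\"ahler, $G\cdot\Gamma<0$, and hence $S\cdot\Gamma<0$ for some component $S$ of $G$. By proportionality, $S$ is negative on every $\alpha$-trivial curve. These curves therefore lie in $S$, and they are exactly the curves contracted by $g_S$. On them $-S$ is a fixed positive multiple of $-(K_X+\Delta_S)$, so $-S|_S$ is $g_S$-ample.

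Theorem \ref{thm:extend} extends $g_S$ to a projective bimeromorphic contraction $f:X\to Z$, which contracts exactly the $\alpha$-trivial curves. By proportionality, every $\Q$-line bundle of positive degree on $\Gamma$ is $f$-ample. This applies to $-(K_X+\Delta)$, to its small perturbations, and to each $-(K_X+\Delta_T)$. By Theorem \ref{thm:relative}(3), $\alpha=f^*\alpha_Z$ for some $\alpha_Z\in\HBC(Z)$.

\emph{The class $\alpha_Z$ is K\"ahler.} Let $T$ be any component of $G$. Theorem \ref{thm:relative}(1), applied to the klt pair $(X,\Delta_T-T)$, gives $R^1f_*\OO_X(-T)=0$. So $\OO_Z\to f_*\OO_T$ is surjective, which means that $f(T)$ is normal and $T\to f(T)$ is a contraction. It contracts the same curves as $g_T$, so it coincides with $g_T$. Since $g_T^*$ is injective, $\alpha_Z|_{f(T)}=\omega_T$ is K\"ahler.

Let $\theta_Z$ be a smooth representative of $\alpha_Z$, and apply $(*)$ to $f^*\theta_Z$. The map $f$ identifies $X\setminus\Supp G$ with $Z\setminus A$, where $A=\bigcup_Tf(T)$. Thus both hypotheses of Lemma \ref{lem:glue} hold on $Z$, and $\alpha_Z$ is K\"ahler.
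\end{proof}

\section{Termination of flips near the boundary}\label{sec:term}

\begin{theorem}[Special termination]\label{thm:special}
Let $(X_0,\Delta_0)\bir(X_1,\Delta_1)\bir\cdots$ be an infinite sequence of flips of $\Q$-factorial compact K\"ahler dlt pairs of dimension $4$, with flipping contractions $f_i:X_i\to Z_i$. Then $\Ex f_i\cap\rd{\Delta_i}=\emptyset$ for $i\gg0$.
\end{theorem}

\begin{proof}
Put $\Sigma_i=f_i(\Ex f_i)$. We are free to discard finitely many flips and renumber. By (S3), the number of lc centers never increases, and it drops whenever $\Ex f_i$ contains one. So we may assume that $\Ex f_i$ never contains one. The lc centers then form finitely many sequences $V_0\bir V_1\bir\cdots$ of bimeromorphic varieties. We show by induction on $\dim V_i$ that $V_i\cap\Ex f_i=\emptyset$ for $i\gg0$. This is clear in dimension $0$, and in dimension $3$ it is the theorem.

Write $(K_{X_i}+\Delta_i)|_{V_i}=K_{V_i}+\Theta_i$. By induction we may assume that $\rd{\Theta_i}\cap\Ex f_i=\emptyset$ for all $i$. Take a common log resolution of the $i$-th flip which is an isomorphism over the general point of $V_i$, and restrict the divisor of (S3) to the strict transform of $V_i$. For every divisor $E$ over $V_i$ this gives
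\begin{equation}\label{eq:mono}
a(E,V_i,\Theta_i)\leq a(E,V_{i+1},\Theta_{i+1}),
\end{equation}
with strict inequality if and only if the center of $E$ maps into $\Sigma_i$.

Suppose that a prime divisor $E\subset V_{i+1}$ maps into $\Sigma_i$. Then
\[
a(E,V_0,\Theta_0)\leq a(E,V_i,\Theta_i)<-\mult_E\Theta_{i+1}\leq0.
\]
The center of $E$ on $V_0$ is not contained in $\rd{\Theta_0}$, since all the flips are isomorphisms near that set. As $V_0$ is compact and $(V_0,\Theta_0)$ is klt outside $\rd{\Theta_0}$, there are only finitely many such $E$ (cf. \cite[Proposition 2.36]{KM98}). Each of them occurs for only finitely many $i$, because the corresponding numbers $\mult_E\Theta_{i+1}$ strictly decrease and lie in a DCC set. So we may assume that, for every $i$, no divisor of $V_{i+1}$ maps into $\Sigma_i$.

Now $V_i\bir V_{i+1}$ extracts no divisor and sends $\Theta_i$ to $\Theta_{i+1}$. Also $K_{V_{i+1}}+\Theta_{i+1}$ is ample over the normalization $U_i$ of $f_i(V_i)$. By \eqref{eq:mono}, $(V_{i+1},\Theta_{i+1})$ is the log canonical model of $(V_i,\Theta_i)$ over $U_i$.

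We construct $\Q$-factorial dlt pairs $(V_i',\Theta_i')$ with projective bimeromorphic crepant morphisms to $(V_i,\Theta_i)$. The first is given by Theorem \ref{thm:three}(1). Given $(V_i',\Theta_i')$, let $(V'_{i+1},\Theta'_{i+1})$ be the result of an MMP over $U_i$, as in Theorem \ref{thm:three}(2). It is a minimal model over $U_i$, so it maps crepantly to the log canonical model $(V_{i+1},\Theta_{i+1})$.

By Theorem \ref{thm:three}(3), all these programs together have finitely many steps. So for $i\gg0$, equality holds in \eqref{eq:mono} for every $E$. Since each point of $V_i$ is the center of some $E$, no point of $V_i$ maps into $\Sigma_i$.
\end{proof}

\section{MMP for effective pairs}\label{sec:mmp}

\begin{theorem}\label{thm:mmp}
Let $(X,\Delta)$ be a $\Q$-factorial compact K\"ahler dlt pair of dimension $4$. Let $G\geq0$ be a $\Q$-divisor supported on $\rd\Delta$ such that $K_X+\Delta-G$ is nef. Then there is a finite sequence of steps $\phi:X\bir Y$ such that $K_Y+\phi_*\Delta$ is nef and every divisor contracted by $\phi$ is a component of $G$.
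\end{theorem}

\begin{proof}
Suppose that $L=K_X+\Delta$ is not nef, and put
\[
\lambda=\min\{t\geq0\;:\;L-tG\text{ is nef}\}\in(0,1],\qquad N=L-\lambda G.
\]
On curves $\Gamma$ with $-9\leq L\cdot\Gamma<0$, the degree of $L$ takes finitely many values and the degree of $G$ has bounded denominator. So the numbers $N\cdot\Gamma\geq0$ lie in finitely many arithmetic progressions, and there is an $m>0$ such that
\begin{equation}\label{eq:gap}
-9\leq L\cdot\Gamma<0\ \text{ and }\ mN\cdot\Gamma<9\quad\Longrightarrow\quad N\cdot\Gamma=0.
\end{equation}
By the minimality of $\lambda$, the class $\beta=L+mN=(m+1)\big(L-\frac{m\lambda}{m+1}G\big)$ is not nef.

Each pair of curves $\Gamma,\Gamma'$ defines a linear form $(\beta\cdot\Gamma')\Gamma-(\beta\cdot\Gamma)\Gamma'$ on $\HBC(X)$. There are countably many such forms, as $H_2(X,\Z)$ is countable. Choose a K\"ahler class $\omega$ at which none of the nonzero ones vanishes, and rescale it so that $\alpha=\beta+\omega$ is nef but not K\"ahler. If $\Gamma$ and $\Gamma'$ are $\alpha$-trivial, then $\beta$ is negative on both and their form vanishes at $\omega$. So the form is zero, and the two curves are proportional. The classes
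\[
\alpha-L=mN+\omega\qquad\text{and}\qquad\alpha-\lambda G=(m+1)N+\omega
\]
are K\"ahler. Theorem \ref{thm:contraction}, applied with the divisor $\lambda G$, gives an extremal contraction $f:X\to Z$ with $\alpha=f^*\alpha_Z$ and $\alpha_Z$ K\"ahler.

By (S1), $f$ contracts a curve $\Gamma$ with $-9\leq L\cdot\Gamma<0$. From $\alpha\cdot\Gamma=0$ we get $mN\cdot\Gamma<9$, so $N\cdot\Gamma=0$ by \eqref{eq:gap}. Thus $\lambda G\cdot\Gamma=L\cdot\Gamma<0$. It follows that $\lambda$ is rational and that $\Ex f\subset\Supp G$. By Theorem \ref{thm:relative}(2), $N=f^*N_Z$ for a $\Q$-line bundle $N_Z$.

For every $k>0$, the nef class $\alpha+kN$ has the same trivial curves as $\alpha$. So it too satisfies the hypotheses of Theorem \ref{thm:contraction}, and its contraction is again $f$. As $f^*$ is injective, $\alpha_Z+kN_Z$ is K\"ahler. Dividing by $k$ and letting $k\to\infty$, we see that $N_Z$ is nef. Hence, after the step $X\bir X^+$, the class
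\[
K_{X^+}+\Delta^+-\lambda G^+=(f^+)^*N_Z
\]
is nef, and we can repeat the construction with $(X^+,\Delta^+)$ and $\lambda G^+$.

Each divisorial contraction removes a component of $G$, and each flipping locus lies in the reduced boundary. By Theorem \ref{thm:special}, the process stops.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:wzd} and \ref{thm:main}]
It suffices to prove Theorem \ref{thm:wzd}. We use the notation $B_W$ of Definition \ref{def:lmm}. A \emph{decomposition} $(W,M)$ consists of a projective resolution $W\to X$ and a $\Q$-divisor $M\geq0$ on $W$ such that $B_W+M$ has simple normal crossing support and $K_W+B_W-M$ is nef. Decompositions exist: after blowing up the given $W$ and pulling back $D$, take $M=D+\sum(1+a(E,X,B))E$, where $E$ runs over the exceptional divisors.

Choose a decomposition $(W,M)$ for which the number of components of $M$ outside $\rd{B_W}$ is as small as possible. Call these components $P_1,\dots,P_r$; none of them is exceptional over $X$. Put
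\[
C=\sum_{i=1}^r(1-\mult_{P_i}B_W)P_i,\qquad\Delta=B_W+C.
\]
Then $(W,\Delta)$ is log smooth and dlt, $M+C$ is supported on $\rd\Delta$, and $K_W+\Delta-(M+C)$ is nef. Theorem \ref{thm:mmp} gives $\phi:W\bir Y$, contracting only components of $M$, such that $(Y,\Delta_Y=\phi_*\Delta)$ is a $\Q$-factorial compact K\"ahler dlt pair and $K_Y+\Delta_Y$ is nef.

\begin{claim}\label{clm:strict}
$a(P_i,X,B)<a(P_i,Y,\Delta_Y)$ for $1\leq i\leq r$.
\end{claim}

To prove the claim, take a common resolution $p:W'\to W$, $q:W'\to Y$ such that $p$ is a projective log resolution of $(W,\Delta)$. On $W'$ define
\[
M_0=p^*M+\sum_{E\ p\text{-exceptional}}\big(1+a(E,W,B_W)\big)E,\qquad
M_1=B_{W'}+\sum_{E\subset W'}a(E,Y,\Delta_Y)E,
\]
and put $M_t=(1-t)M_0+tM_1$. For $0\leq t\leq1$, the class
\[
K_{W'}+B_{W'}-M_t=(1-t)\,p^*(K_W+B_W-M)+t\,q^*(K_Y+\Delta_Y)
\]
is nef. The prime divisors $E$ of $W'$ are of three kinds.
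\begin{enumerate}
\item If $E\subset\rd{B_{W'}}$, then $E$ has nonnegative coefficient in $M_0$ and in $M_1$, because $(W,B_W)$ and $(Y,\Delta_Y)$ are lc.
\item If $E$ is the strict transform of $P_i$, then its coefficient in $M_0$ is positive, and its coefficient in $M_1$ is $a(P_i,Y,\Delta_Y)-a(P_i,X,B)$.
\item Any other $E$ is the strict transform of a divisor on $W$ which is not a component of $M$. It is not contracted by $\phi$, so $a(E,Y,\Delta_Y)=-\mult_EB_{W'}$. Its coefficient is therefore zero in both $M_0$ and $M_1$.
\end{enumerate}
If the claim fails, there is a smallest $t\in(0,1]$ at which the coefficient of some $P_i$ in $M_t$ vanishes. This $t$ is rational and $M_t\geq0$, so $(W',M_t)$ is a decomposition. It has fewer than $r$ components outside $\rd{B_{W'}}$, contrary to our choice. This proves the claim.

In particular $a(P_i,Y,\Delta_Y)>-1$. Since $P_i$ has coefficient $1$ in $\Delta$, it must be contracted by $\phi$. Hence $\phi_*C=0$ and $\Delta_Y=\phi_*B_W=B_Y$.

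It remains to check the inequality of Definition \ref{def:lmm} for a prime divisor $P$ of $X$ that is exceptional over $Y$. If $P$ is one of the $P_i$, this is Claim \ref{clm:strict}. Otherwise $a(P,X,B)=a(P,W,\Delta)$, which is less than $a(P,Y,\Delta_Y)$ by (S3). Thus $(Y,B_Y)$ is a log minimal model of $(X,B)$.
\end{proof}

\end{document}
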